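\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\theoremstyle{remark}
\newtheorem{REM}[TEO]{Remark}

\newcommand\Co{\mathbb C}
\newcommand\tr{\operatorname{tr}}
\newcommand\Res{\operatorname{Res}}
\newcommand\ov{\overline}

\begin{document}

\title{Siegel metric and Schiffer variations: a short proof of the curvature formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Colombo and Frediani for the
curvature of the Siegel metric on $M_g$, and of the resulting expression
for the holomorphic sectional curvature along a Schiffer variation
through the second Gaussian map. We differentiate twice the period
matrix of an explicit family, in bounded coordinates centred at the given
curve. The chain rule and one residue replace the theory of
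Hodge--Gaussian maps. We also treat the hyperelliptic locus and the class
of the K\"ahler form.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $M_g$ of curves of genus $g$ carries several natural
K\"ahler metrics. The Weil--Petersson metric comes from the hyperbolic
geometry of the curves, while the Siegel metric comes from their periods.
Away from the hyperelliptic locus the period map $M_g\to A_g$ is an
immersion \cite{os}, and the Siegel metric is the pull-back of the
locally symmetric metric of $A_g$.

Colombo and Frediani computed its full curvature tensor on the Schiffer
variations $\xi_P$, which span the tangent space \cite[Thm.~3.7]{cf}.
They deduced that the holomorphic sectional curvature along $\xi_P$ is
$-1$ minus a term given by the second Gaussian map $\mu_2$
\cite[Cor.~3.8]{cf}. Their proof rests on two results of Colombo, Pirola
and Tortora \cite{cpt}. The first identifies the second fundamental form
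of the period map with a Hodge--Gaussian map, by computing the
Gauss--Manin connection in a $C^\infty$ trivialization and taking
harmonic decompositions. The second evaluates that map on a Dolbeault
representative of $\xi_P$. The shortest account of these steps known to
us is \cite[\S2]{cfg}; see \cite{gh} for a survey. The ambient term is
then obtained from the curvature of the Hodge bundle, of its dual and of
the symmetric square.

There are other approaches to the higher derivatives of the period map.
Karpishpan \cite{ka} uses the Witt algebra. Zhao and Rao \cite{zr},
following \cite{lzr}, obtain a curvature formula from a power series in
Kuranishi coordinates. Closest to this note is the work of Wolpert
\cite{wo}, who expands the period matrix to second order along regluing
deformations by means of Green's functions.

Our aim is to prove the formula of \cite{cf} directly, including the part
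imported there from \cite{cpt}. Two choices make the proof short. First,
we reglue a disc around $P$ by the rule $w^2=z^2+2t$. This family is
tangent to a Schiffer variation for \emph{every} $t$, so the formula for
the first derivative of the periods can be differentiated again. Second,
we normalize the holomorphic forms against the fixed subspace
$H^{0,1}(X)$ of the central curve $X$. The period matrix is then a normal
coordinate for the Siegel metric, so covariant derivatives at $X$ are
ordinary derivatives. No $\ov\partial$-equation has to be solved and no
connection on the Hodge bundle appears.

The ingredients are classical. The family is Schiffer's interior
variation \cite{ss}, in the form that describes the motion of a simple
branch point. Lemma \ref{rauch} is the version for our normalization of
Rauch's formulas \cite{ra}, and its proof follows the usual argument on
Hurwitz spaces (cf.\ \cite{kk}, \cite{sh}). The use of the identities
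\eqref{quadric} to cancel a singular term is taken from \cite{cpt}. What
we add is the observation that the two choices together reduce the
curvature formula to a few lines. Apart from textbook facts on Riemann
surfaces and their families, we use only the local Torelli theorem and
the Gauss equation. We regard $M_g$ as an orbifold and compute on
Teichm\"uller space.

Section 2 introduces the coordinates and the family. Section 3 proves the
curvature formula (Theorem \ref{formula}); the constant in its second
term depends on the scale of the norm on quadrics, which we make explicit
(Remark \ref{scale}). Section 4 derives the holomorphic sectional
curvature. The last two sections are complements, on the hyperelliptic
locus and on the class of the K\"ahler form.

\section{The Siegel metric}

Let $X$ be a compact Riemann surface of genus $g\ge2$. On $H^1(X,\Co)$
put
$$(u,v)=i\int_X u\wedge v,\qquad \langle u,v\rangle=(u,\ov v).$$
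The Siegel space $H_g$ is the set of $g$-dimensional subspaces
$L\subset H^1(X,\Co)$ on which $(\ ,\ )$ vanishes and
$\langle\ ,\ \rangle$ is positive definite. The period map sends a marked
deformation $X_t$ of $X$ to $H^{1,0}(X_t)$.

Let $\omega_1,\dots,\omega_g$ be an orthonormal basis of $H^0(K_X)$.
Since $\langle\ ,\ \rangle$ is negative definite on $H^{0,1}(X)$, each
$L\in H_g$ is transverse to $H^{0,1}(X)$. So $L$ has a unique basis of
the form
\begin{equation}\label{basis}
e_j=[\omega_j]+\sum_k W_{jk}[\ov\omega_k].
\end{equation}
As $(e_j,e_k)=W_{kj}-W_{jk}$, the matrix $W$ is symmetric, and the Gram
matrix of the $e_j$ is $I-W\ov W$. This is the usual realization of $H_g$
as a bounded domain, with $X$ at $W=0$. The Siegel metric has the
K\"ahler potential
\begin{equation}\label{potential}
\Phi=-2\log\det(I-W\ov W)=2\tr(W\ov W)+\tr(W\ov WW\ov W)+O(|W|^6).
\end{equation}
At the origin it is $\langle A,B\rangle=2\tr(A\ov B)$, which is the scale
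used in \cite[\S2]{cf}.

\begin{LEM}\label{gauss}
Let $M\subset H_g$ be a complex submanifold through $W=0$, with curvature
$R$ and second fundamental form $\sigma$. For $A,B,C,D\in T_0M$,
$$\langle R(A),B\rangle(C,\ov D)
=-4\tr(A\ov BC\ov D)-\langle\sigma(A,C),\sigma(B,D)\rangle .$$
If $t\mapsto W(t)\in M$ is holomorphic, $W(0)=0$ and
$\partial_a=\partial/\partial t_a$, then at $t=0$ the vector
$\sigma(\partial_aW,\partial_bW)$ is the normal component of
$\partial_a\partial_bW$.
\end{LEM}

\begin{proof}
There are no cubic terms in \eqref{potential}, so the Christoffel symbols
vanish at $0$. This gives the second assertion. It also shows that the
curvature of $H_g$ at $0$ is
$$-\partial_A\ov\partial_B\partial_C\ov\partial_D\Phi
=-2\tr(A\ov BC\ov D)-2\tr(A\ov DC\ov B).$$
The two traces agree by transposition. The first assertion is now the
Gauss equation \cite[Ch.~I, \S6]{ko}.
\end{proof}

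\subsection{An explicit family}

For each point $P\in X$ under consideration, fix a local coordinate $z$
centred at $P$. Write $\omega_j=f_j(z)\,dz$, let $f$ be the column vector
with entries $f_j$, and set
$$\alpha_{P,S}=\sum_j f_j(P)\ov{f_j(S)} .$$
The \emph{Schiffer variation} $\xi_P\in H^1(T_X)$ is the \v Cech class of
the vector field $z^{-1}\partial/\partial z$ on a punctured disc around
$P$. Its overall sign depends on conventions and does not affect the
curvature formulas. By Serre duality $\xi_P$ is a nonzero multiple of the
evaluation of quadratic differentials at $P$, so the $\xi_P$ span
$H^1(T_X)$.

A meromorphic form without residues has a class in $H^1(X,\Co)$, given by
its periods. Let $\eta_P$ be the form which is holomorphic off $P$, has
principal part $-dz/z^2$ at $P$, and has class in $H^{0,1}(X)$. It exists
by Riemann--Roch, after subtraction of a holomorphic form. It is unique
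because $H^{1,0}(X)\cap H^{0,1}(X)=0$.

Take distinct points $P_1,\dots,P_N$, with disjoint coordinate discs
$|z_a|<2r$; we shall only need $N\le2$. For $|t_a|<r^2/2$ the odd
function
\begin{equation}\label{glue}
w_a=z_a\sqrt{1+2t_a/z_a^2}\qquad\text{satisfies}\qquad
w_a^2=z_a^2+2t_a,\quad \frac{\partial w_a}{\partial t_a}=\frac1{w_a}.
\end{equation}
It maps the annulus $r<|z_a|<2r$ biholomorphically onto the collar
$|w_a^2-2t_a|>r^2$ of the topological disc $D_a=\{|w_a^2-2t_a|<4r^2\}$.
Use these maps to glue the $D_a$ to
$U=X\setminus\bigcup_a\{|z_a|\le r\}$. The result is a holomorphic family
of compact Riemann surfaces $X_t$ with $X_0=X$. By \eqref{glue}, the
Kodaira--Spencer class of $\partial_a$ at $t=0$ is $\xi_{P_a}$.

Every $X_t$ contains $U$, and periods along cycles in $U$ identify
$H^1(X_t,\Co)$ with $H^1(X,\Co)$. Let $W(t)$ be the period point of
$X_t$, and let $\omega_j(t)$ be the holomorphic form on $X_t$ with class
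\eqref{basis}. Both depend holomorphically on $t$. Let $\Omega$ be the
column vector of the $\omega_j(t)$, and write
$$\Omega=h_a(t,w_a)\,dw_a\ \text{ on }D_a,\qquad v_a(t)=h_a(t,0).$$
Thus $h_a(0,z_a)=f(z_a)$ and $v_a(0)=f(P_a)$. On the fixed surface $U$ we
can differentiate $\Omega$ with respect to $t$.

\begin{LEM}\label{rauch}
\textup{(i)} At $t=0$ we have $\partial_a\Omega=f(P_a)\,\eta_{P_a}$ on $U$.

\textup{(ii)} For all $t$ we have $\partial_aW=2\pi\,v_av_a^{\mathsf T}$.
\end{LEM}

\begin{proof}
On $D_b$ write $\Omega=dF_b$, where $F_b(t,w)=\int_0^w h_b(t,x)\,dx$. By
\eqref{glue} and the chain rule, on the collar of $D_b$ we have
\begin{equation}\label{chain}
\partial_a\Omega
=d\Big((\partial_aF_b)(t,w_b)+\delta_{ab}\,\frac{h_b(t,w_b)}{w_b}\Big),
\end{equation}
where $d$ is the differential on $X_t$. The right side is meromorphic on
all of $D_b$. Hence $\varphi_j=\partial_a\omega_j(t)$ extends to a
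meromorphic form on $X_t$. Its only possible pole is at $w_a=0$, where it
has a local primitive $p_j$ with polar part $v_{a,j}/w_a$.
Differentiating the periods in \eqref{basis} gives
\begin{equation}\label{periods}
[\varphi_j]=\sum_k\partial_aW_{jk}\,[\ov\omega_k]\in H^{0,1}(X).
\end{equation}
At $t=0$ the form $\varphi_j-f_j(P_a)\eta_{P_a}$ is therefore holomorphic
with class in $H^{0,1}(X)$, so it vanishes. This is (i).

For (ii), pair \eqref{periods} with $e_k=[\omega_k(t)]$:
$$\partial_aW_{jk}=(e_k,[\varphi_j])
=2\pi\Res_{w_a=0}\big(p_j\,\omega_k(t)\big)=2\pi\,v_{a,j}v_{a,k}.$$
The middle equality is Riemann's bilinear relation. Indeed, if $\beta$ is
a cut-off function equal to $1$ near the pole, then
$\varphi_j-d(\beta p_j)$ is a smooth representative of $[\varphi_j]$, and
Stokes' theorem gives
$\int_{X_t}\omega_k(t)\wedge(\varphi_j-d(\beta p_j))
=-\oint p_j\,\omega_k(t)$.
\end{proof}

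From now on we identify $\xi_P$ with its image under the differential of
the period map. By (ii),
\begin{equation}\label{xi}
\xi_P=2\pi f(P)f(P)^{\mathsf T},\qquad
\langle\xi_P,\xi_S\rangle=8\pi^2\alpha_{P,S}^2 .
\end{equation}

\section{Curvature}

Let $X$ be non-hyperelliptic. By the local Torelli theorem, the period
map embeds a neighbourhood of $X$ in Teichm\"uller space as a submanifold
$M\subset H_g$.

For a symmetric tensor $Q=\sum q_{jk}\,\omega_j\otimes\omega_k$, vectors
$u,v\in\Co^g$ and a symmetric matrix $A$, put
$$Q(u,v)=\sum q_{jk}u_jv_k,\qquad Q\cdot A=\sum q_{jk}A_{jk},\qquad
\|Q\|^2=\tfrac18\sum|q_{jk}|^2 .$$
The $\xi_P$ span $T_0M$, and $Q\cdot\xi_P=2\pi Q(f(P),f(P))$. So the
annihilator of $T_0M$ is the space $I_2$ of quadrics containing the
canonical curve. Let $\{Q_n\}$ be an orthonormal basis of $I_2$, with
coefficient matrices $q^{(n)}$. Then the matrices $\frac14\ov{q^{(n)}}$
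form an orthonormal basis of the normal space, and therefore
\begin{equation}\label{normal}
\langle A,B\rangle=\tfrac14\sum_n(Q_n\cdot A)\,\ov{(Q_n\cdot B)}
\qquad\text{for } A,B\perp T_0M .
\end{equation}

For $Q\in I_2$ we have, identically in $z$,
\begin{equation}\label{quadric}
Q(f,f)=0,\qquad Q(f',f)=0,
\end{equation}
the second identity coming from the derivative of the first. Thus the
form $\sum q_{jk}f_j(P)\,\omega_k$ vanishes twice at $P$, and
$$\Psi^Q_P=-\eta_P\sum_{j,k} q_{jk}f_j(P)\,\omega_k$$
is a holomorphic quadratic differential. We denote by $\Psi_P^Q(S)$ its
value at $S$ in the chosen coordinate.

\begin{PROP}\label{sff}
For all $Q\in I_2$ and all $P,S\in X$, equal or not,
$$Q\cdot\sigma(\xi_P,\xi_S)=-4\pi\,\Psi^Q_P(S).$$
\end{PROP}

\begin{proof}
Take the family with $P_a=P$ and $P_b=S$, where $a=b$ if $P=S$. Put
$z=z_b$ and write $\eta_P=\gamma(z)\,dz$ near $S$. At $t=0$, Lemma
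\ref{rauch}(i) and \eqref{chain} give
$$f(P)\,\gamma(z)=(\partial_ah_b)(0,z)+\delta_{ab}\,\big(f(z)/z\big)'$$
on the collar, hence on the whole punctured disc. Apply
$Q(\,\cdot\,,f(z))$. The last term drops out by \eqref{quadric}, and
letting $z\to0$ we get
$$-\Psi^Q_P(S)=Q(\partial_av_b,v_b)\big|_{t=0}.$$
On the other hand $Q$ annihilates $T_0M$, so Lemmas \ref{gauss} and
\ref{rauch}(ii) give, at $t=0$,
\[
Q\cdot\sigma(\xi_P,\xi_S)=Q\cdot\partial_a\partial_bW
=2\pi\,Q\cdot\partial_a(v_bv_b^{\mathsf T})
=4\pi\,Q(\partial_av_b,v_b).\qedhere
\]
\end{proof}

\begin{TEO}[{\cite[Thm.~3.7]{cf}}]\label{formula}
Let $X$ be non-hyperelliptic and let $P,P',S,T$ be any points of $X$. The
curvature of the Siegel metric on $M_g$ at $X$ satisfies
\begin{multline*}
\langle R(\xi_P),\xi_{P'}\rangle(\xi_S,\ov{\xi_T})\\
=-64\pi^4\,\alpha_{S,T}\,\alpha_{P,T}\,\alpha_{P,P'}\,\alpha_{S,P'}
-4\pi^2\sum_n\Psi^{Q_n}_P(S)\,\ov{\Psi^{Q_n}_{P'}(T)} .
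\end{multline*}
The first term is the curvature of $A_g$ on the same vectors.
\end{TEO}

\begin{proof}
We evaluate the two terms in Lemma \ref{gauss}. By \eqref{xi},
$$\tr\big(\xi_P\,\ov{\xi_{P'}}\,\xi_S\,\ov{\xi_T}\big)
=16\pi^4\,\alpha_{P,P'}\,\alpha_{S,P'}\,\alpha_{S,T}\,\alpha_{P,T}.$$
By \eqref{normal} and Proposition \ref{sff},
\[
\langle\sigma(\xi_P,\xi_S),\sigma(\xi_{P'},\xi_T)\rangle
=4\pi^2\sum_n\Psi^{Q_n}_P(S)\,\ov{\Psi^{Q_n}_{P'}(T)}.\qedhere
\]
\end{proof}

\begin{REM}\label{scale}
The norm on $I_2$ is not written out in \cite{cf}. We have chosen the
scale for which the constants printed there hold. With
$\|Q\|^2=c\sum|q_{jk}|^2$, the coefficient of the sum in Theorem
\ref{formula} and in Corollary \ref{holsec} is multiplied by $8c$. The
norm dual to the Siegel metric under the pairing $Q\cdot A$ has
$c=\frac12$, and using it amounts to replacing $\Psi$ by $2\Psi$. This
factor $2$ is present in \cite[\S2]{cfg}, with which Proposition
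\ref{sff} agrees. In \cite{cpt} the second fundamental form is stated up
to a constant.
\end{REM}

\section{Holomorphic sectional curvature and the second Gaussian map}

The second Gaussian map $\mu_2:I_2\to H^0(4K_X)$ is given locally by
$$\mu_2(Q)=Q(f'',f)\,dz^4=-Q(f',f')\,dz^4 .$$

\begin{COR}[{\cite[Cor.~3.8]{cf}}]\label{holsec}
Let $X$ be non-hyperelliptic and $P\in X$. Along $\xi_P$ the holomorphic
sectional curvature of $A_g$ is $-1$, and that of $M_g$ is
$$H(\xi_P)=-1-\frac{1}{64\pi^2\,\alpha_{P,P}^4}\sum_n|\mu_2(Q_n)(P)|^2 .$$
\end{COR}

\begin{proof}
By \eqref{quadric} and Taylor's formula at $P$,
$$Q(f(P),f(z))=\tfrac12\,\mu_2(Q)(P)\,z^2+O(z^3).$$
Hence $\Psi^Q_P(P)=\frac12\mu_2(Q)(P)$. Take all four points equal to $P$
in Theorem \ref{formula} and divide by
$\langle\xi_P,\xi_P\rangle^2=64\pi^4\alpha_{P,P}^4$.
\end{proof}

\section{The hyperelliptic case}

The period map is also an immersion when restricted to the hyperelliptic
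locus $HE_g$ \cite{os}, and the same argument applies there (cf.\
\cite[\S5]{cf}). Let $X$ be hyperelliptic, with involution $\iota$. At
each Weierstrass point choose a coordinate with $\iota^*z=-z$.

\begin{PROP}
The formulas of Theorem \ref{formula} and Corollary \ref{holsec} give the
curvature of $HE_g$ when $P,P',S,T$ are Weierstrass points. The
holomorphic sectional curvature of $HE_g$ along such a $\xi_P$ is $-1$.
\end{PROP}

\begin{proof}
The gluing map \eqref{glue} is odd. So $\iota$ extends to $X_t$ with
$2g+2$ fixed points, and the family stays in $HE_g$. The cotangent space
of $HE_g$ consists of the $\iota$-invariant quadratic differentials. If
one of these vanishes at all Weierstrass points, it vanishes twice at
each, and so is zero because $4g+4>4g-4$. Hence the corresponding $\xi_P$
span the tangent space. Since $Q(f,f)\,dz^2$ is always invariant, the
same count shows that their annihilator is $I_2$. The proofs of Sections
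3 and 4 now apply without change. Finally $\iota^*\omega_j=-\omega_j$, so
$f$ is even. Thus $f'(P)=0$ and $\mu_2(Q)(P)=0$.
\end{proof}

\section{The K\"ahler class}

For completeness we show that the potential \eqref{potential} also gives
the last result of \cite{cf}, without compactifying $A_g$. The only input
is the logarithmic growth of the Hodge metric, which is classical (cf.\
\cite{mu}) and for curves can be checked directly.

Let $G$ be the Gram matrix of a local holomorphic frame of the Hodge
bundle, and put $u=-\log\det G$. A change of frame adds a pluriharmonic
function to $u$, so the form
$$\omega=\tfrac i2\,\partial\ov\partial u=\tfrac i4\,\partial\ov\partial\Phi$$
is globally defined. It is the K\"ahler form of the Siegel metric in the
scale of \cite[\S6]{cf}: in genus one it equals
$i\,d\tau\wedge d\ov\tau/(8(\operatorname{Im}\tau)^2)$. The Hodge bundle
extends to the Deligne--Mumford compactification $\ov M_g$ as the direct
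image of the relative dualizing sheaf. Let $\lambda$ be its first Chern
class.

\begin{TEO}[{\cite[Thm.~6.1]{cf}}]
The extension of $\omega$ by zero is a closed positive current on
$\ov M_g$, with class $\pi\lambda$.
\end{TEO}

\begin{proof}
Work on a small Kuranishi family of a stable curve, with local equations
$xy=s_k$ at the nodes, and take a frame of the extended Hodge bundle.
Integrating only over a fixed disc in each component of the curve shows
that $G\ge cI$ with $c>0$. Near a node each section of the frame is a
bounded multiple of $dx/x$, so $G\le C(1+\sum_k\ell_k)I$, where
$\ell_k=\log(1/|s_k|)\ge1$. Hence
$$-C'-g\sum_k\log\ell_k\le u\le C' .$$
Off the boundary $u$ is plurisubharmonic. Being bounded above, it extends
to a plurisubharmonic function. These extensions are the local weights of
a singular metric on the determinant of the Hodge bundle. Thus
$\frac i2\partial\ov\partial u$ is a closed positive current of class
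$\pi\lambda$ which extends $\omega$.

It remains to see that this current has no mass on $\{s_k=0\}$. Let
$\chi$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. The mass against a test form $\psi$ is the limit of
$\frac i2\int u\,\partial\ov\partial\big(\chi(\ell_k/m)\psi\big)$ as
$m\to\infty$. The term containing $\chi''$ is
$O\big(m^{-2}\int_m^{2m}\log\ell\,d\ell\big)$, which tends to $0$. The
other terms tend to $0$ by dominated convergence, since $u/|s_k|$ is
locally integrable.
\end{proof}

\end{document}
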